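\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\title{Locking of vortices and the price of separating them\\
       in multi-layer fractional Hall effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Vortices are studied in the Chern-Simons theory of $N$ Hall layers whose
coupling matrix has exactly one positive eigenvalue. For two layers this
is the range $\alpha\beta<\gamma^2$. It is proved, without linearisation
or symmetry, that a self-dual solution whose density deviation lies in
$L^p$ with $p\le4$ is a hybrid, with the same profile in all layers. The
exponent is sharp: for all nonnegative winding numbers there is an
$(N-1)$-parameter family of rotationally symmetric vortices with
$r^{-1/2}$ tails. At weak Coulomb coupling $g$ a hybrid costs $O(g)$.
Every other vortex sector costs much more than $g$, but only
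$O(g\ln^{3/2}(1/g))$.
\end{abstract}

\section{Introduction}

Parallel electron layers in a strong magnetic field can form Hall
liquids which have no single-layer counterpart. Ezawa and Iwazaki
\cite{ei} described two layers by a $U(1)\times U(1)$ Chern-Simons theory
with intralayer parameters $\alpha,\beta$ and an interlayer parameter
$\gamma$. Its quasiholes are self-dual vortices with one winding number
for each layer. Dziarmaga \cite{dz} argued that for
$\alpha\beta<\gamma^2$ the $(1,0)$ and $(0,1)$ vortices cannot have finite
charge, so that the hierarchy of states is built from $(1,1)$ hybrids. He
linearised the equations in the tail of a symmetric vortex and around a
hybrid. He also suggested that Coulomb forces make separate vortices much
more expensive than hybrids.

The case $\alpha=\beta$ was later studied by Ichinose and Sekiguchi
\cite{is} and by Medina \cite{medina}, who proved existence, uniqueness and
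exponential decay for a positive definite coupling matrix. For
$0\le\alpha=\beta<\gamma$ a preprint by Esposito \cite{esp} asserts the
existence of finite-energy planar solutions with prescribed zeros, and
gives exponential decay for the integrable ones. We do not use these
results. We shall see that integrable solutions exist only if the zeros in
the two layers coincide. Halperin wave functions with an indefinite matrix
are known to favour phase separation \cite{gail,salvo}, a fact which
suggested the trial states at the end of Section 5.

In this paper we classify the finite-charge solutions of the nonlinear
equations for any number of layers, and find the exact integrability
threshold for the locking of layers. We then construct the separate
vortices which lie just beyond the threshold. Finally we switch on the
Coulomb interaction and drop the field equations. Separate vortices do
turn out to be more expensive than hybrids by a divergent factor, but the
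factor is at most a power of a logarithm.

The locking is a relative of the theorems of Rellich and Kato \cite{rk}.
The linear theory is not enough for it. In the plane it excludes embedded
eigenvalues for potentials in $L^{3/2}$ \cite{kt} and fails for larger
exponents \cite{ij}, while our potential is only in $L^4$. We use instead
the conserved stress tensor, in the spirit of Morawetz \cite{mor}.

\section{The model, hybrid vortices and the results}

Let $K$ be a real symmetric invertible $N\times N$ matrix, $N\ge2$, and
let the statistical field in layer $I$ be $2\pi\sum_JK_{IJ}\rho_J$. For two
layers $\pi K_{11}=\alpha$, $\pi K_{22}=\beta$, $\pi K_{12}=\gamma$. The
uniform condensate in the external field $B$ is $\rho^0_I=\nu_IeB/2\pi$,
where $\nu=K^{-1}\one$ and $\one=(1,\dots,1)$. We assume that all
$\nu_I>0$ and that \emph{$K$ has exactly one positive eigenvalue}. For
$N=2$ the last condition means $\alpha\beta<\gamma^2$. Put
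\[
 P_{IJ}=K_{IJ}\nu_J,\qquad
 \langle v,v'\rangle=\frac{\sum_I\nu_Iv_Iv'_I}{\sum_I\nu_I},\qquad
 [v,v']=\langle v,P^{-1}v'\rangle ,
\]
and $|v|^2=\langle v,v\rangle$. The matrix $P$ is self-adjoint, has the
signature of $K$, and $P\one=\one$. Thus its eigenvalues on $\one^\perp$
are negative. We call them $-\kappa_j^2$.

We measure lengths in units of $(2eB)^{-1/2}$ and normalise the fields by
$\sigma_I=|\psi_I|^2=\rho_I/\rho_I^0$. With the external field absorbed
in $a_I$, the covariant derivatives and the Gauss laws are
\begin{equation}\label{gauss}
 D\psi_I=(\nabla-ia_I)\psi_I,\qquad
 b_I\equiv\operatorname{curl}a_I=-\tfrac12\big(P(\sigma-\one)\big)_I .
\end{equation}
After the Bogomol'nyi decomposition and subtraction of $\frac12\omega_c$
per electron, the Hamiltonian \cite{ei,dz} is proportional to
$\mathcal D+g\,\mathcal C$, where
\begin{align}
 \mathcal D&=\sum_I\nu_I\int|D_+\psi_I|^2,\qquad D_+=D_1+iD_2,\\
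 \mathcal C&=\sum_{I,J}\nu_I\nu_J\iint
 \frac{(\sigma_I(x)-1)(\sigma_J(x')-1)}{\sqrt{|x-x'|^2+(d_I-d_J)^2}} .
\end{align}
The layers lie at fixed distinct heights $d_I$, and $g$ is proportional to
the ratio of the Coulomb energy to the cyclotron energy.

If $D_+\psi_I=0$ and no $\psi_I$ vanishes identically, then
$u_I=\ln\sigma_I$ satisfies
\begin{equation}\label{toda}
 \nabla^2u_I=\big(P(e^u-\one)\big)_I+4\pi\sum_j\delta(x-x_{I,j}).
\end{equation}
Here $e^u$ is taken componentwise, and the zeros $x_{I,j}$ are locally
finite and repeated according to multiplicity. A solution is
\emph{topological} if $u\to0$ as $r=|x|\to\infty$. It is a \emph{hybrid}
if in addition $u_1=\dots=u_N$. Hybrids solve
$\nabla^2s=e^s-1+4\pi\sum_j\delta(x-x_j)$. By Taubes' theorem
\cite{taubes} there is exactly one of them for every finite set of zeros
with multiplicities, and it is nonpositive and decays exponentially. The
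hybrid without zeros is the condensate.

We shall write $u=s\one+w$ with $w\perp\one$, and
\[
 t=\langle\one,\sigma-\one\rangle,\qquad
 W=\langle\one,e^u-\one-u\rangle\ge0,\qquad
 F(R)=\int_{r<R}|\sigma-\one|^2 .
\]
Thus $t$ is the relative deviation of the total electric charge density.
If $\Pi$ is the projection on $\one^\perp$, then away from the zeros
\begin{equation}\label{sw}
 \nabla^2s=t=s+W,\qquad \nabla^2w=e^sP\,\Pi e^w .
\end{equation}

For $n\in\mathbb Z^N$ let $\mathcal E_n(g)$ be the infimum of
$\mathcal D+g\,\mathcal C$ over all smooth fields which obey
(\ref{gauss}), have $\sigma\to\one$ and $\sigma-\one\in L^1$, and have
winding numbers $n_I$ on large circles. The next three sections prove the
following statements.

\medskip\noindent\textbf{A. Locking.} {\itshape Let $u$ solve (\ref{toda}).
\begin{enumerate}
\item[(i)] If $\sigma-\one\in L^p$ for some $1\le p\le4$, then $u$ is a
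hybrid.
\item[(ii)] If $u$ is topological and not a hybrid, then for every
$\epsilon>0$ one has $F(R)\ge R^{1-\epsilon}$ for large $R$. If moreover
$\sigma-\one\in L^p$ for some finite $p$, then $F(R)/R$ has a limit in
$(0,\infty]$.
\item[(iii)] If $N=2$, $u$ is topological and $t\in L^p$ for some
$1\le p\le2$, then $u$ is a hybrid.
\end{enumerate}}

\noindent\textbf{B. Separate vortices.} {\itshape For every vector $n\ne0$
of nonnegative integers and every $w_0\perp\one$ there is a rotationally
symmetric topological solution such that, for some real $\lambda$,
\[ u=2n\ln r+\lambda\one+w_0+o(1)\qquad(r\to0). \]
It is unique if all $K_{IJ}\ge0$. Every rotationally symmetric topological
solution has $\sigma-\one=O(r^{-1/2})$ and $t=O(r^{-1})$.}

\medskip\noindent\textbf{C. Energies.} {\itshape Let
$\Lambda=\{0,\one,2\cdot\one,\dots\}$. As $g\to0$ one has
$\mathcal E_n(g)=O(g)$ for $n\in\Lambda$, whereas
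\begin{equation}\label{lower}
 g^{-1}\inf_{n\notin\Lambda}\mathcal E_n(g)\to\infty .
\end{equation}
If all $K_{II}>0$, then for every $n\in\mathbb Z^N$
\begin{equation}\label{upper}
 \mathcal E_n(g)=O\big(g\ln^{3/2}(1/g)\big).
\end{equation}}

The solutions in B are not hybrids unless $n\in\Lambda$ and $w_0=0$. So
the exponents $4$ and $2$ and the linear growth of $F$ in A are all sharp.
Below, $C$ and $c$ are positive constants which may change from line to
line.

\section{Locking of the layers}

\emph{Integrability gives the boundary condition.} Let
$\sigma-\one\in L^p$, $1\le p<\infty$, and let $U$ be a unit disc whose
centre goes to infinity. Then $f=P(\sigma-\one)\to0$ in $L^1(U)$. Put
$h(x)=\frac1{2\pi}\int_U\ln|x-y|\,f(y)\,d^2y$. As in \cite{bm}, Jensen's
inequality gives for every $m$
\[
 \int_Ue^{m|h_I|}\le\sup_{y\in U}\int_U
 \exp\Big(\frac{m\|f_I\|_{L^1(U)}}{2\pi}\,\big|\ln|x-y|\big|\Big)d^2x
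 \;\to\;\pi .
\]
Hence $e^{\pm h_I}\to1$ in every $L^m(U)$. By (\ref{toda}),
$\sigma_Ie^{-h_I}=|\Phi_I|^2$ with $\Phi_I$ holomorphic in $U$. Since
$\sqrt{\sigma_I}\to1$ in $L^2(U)$, we have $|\Phi_I|\to1$ in $L^1(U)$, and
by Montel's theorem locally uniformly. Then $f\to0$ in $L^2$ on the
concentric disc of radius $\frac12$. At the centre it follows that $h\to0$
and $\sigma\to\one$. So the solution is topological.

\medskip\emph{The stress tensor.} Let now $u$ be any topological solution,
with $|u|\le1$ for $r\ge r_0$. In this region put
\[
 S_{ab}=\delta_{ab}\Big(W+\tfrac12\sum_c[\partial_cu,\partial_cu]\Big)
        -[\partial_au,\partial_bu].
\]
Its trace is $2W$. Its divergence is
$\langle e^u-\one,\partial_bu\rangle-[\nabla^2u,\partial_bu]=0$. Therefore
\begin{equation}\label{G}
 G(R)\equiv R\oint_{r=R}S_{rr}\,d\ell=G(r_0)+\int_{r_0<r<R}2W
\end{equation}
is nondecreasing. For an orthonormal pair of directions $e,e'$ we have
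$S_{ee}=W+\frac12[\partial_{e'}u,\partial_{e'}u]
-\frac12[\partial_eu,\partial_eu]$. The function
$q=\frac14\langle u,|P|^{-1}u\rangle$, where $|P|=\sqrt{P^2}$, satisfies
\[
 \nabla^2q=\tfrac12\sum_a\langle\partial_au,|P|^{-1}\partial_au\rangle
 +\tfrac12\langle u,|P|^{-1}P(e^u-\one)\rangle .
\]
In the sum of these two expressions the gradient terms are nonnegative. As
$|P|^{-1}P$ is an isometry,
\begin{equation}\label{pos}
 S_{ee}+\nabla^2q\ge W-\tfrac12|u|\,|e^u-\one|\ge-C|u|^3
\end{equation}
at every point and in every direction.

Fix $0<\delta\le1$ and a smooth $\chi\ge0$ supported in $(1,1+\delta)$,
with $\int\chi(z)\,dz/z=1$. Write $\chi_R=\chi(r/R)$ and
\[ \Gamma(R)=\int\chi_RS_{rr}\,d^2x=\int\chi(z)G(Rz)\frac{dz}z . \]
Then
\begin{equation}\label{sand}
 G(R)\le\Gamma(R)\le G((1+\delta)R),\qquad R\Gamma'=\int2W\chi_R .
\end{equation}
By the trace identity $R\Gamma'-\Gamma$ is the integral of $\chi_RS_{ee}$
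with $e$ tangential. We apply (\ref{pos}) in the radial and tangential
directions and move $\nabla^2$ onto $\chi_R$:
\begin{equation}\label{two}
 \min(\Gamma,\,R\Gamma'-\Gamma)\ge
 -C\int\chi_R|u|^3-\frac C{R^2}\int_{R<r<2R}|u|^2 .
\end{equation}
Since $u\to0$, the first term on the right is $o(1)R\Gamma'$ and the second
is $o(1)$. There are two cases.

\medskip\emph{Bounded $G$.} Then $u\in L^2$ near infinity. By interior
estimates for $|\nabla^2u|\le C|u|$ the same holds for $\nabla u$. So $S$
is integrable, $\int^\infty|G|\,dR/R<\infty$, and $G(\infty)=0$. This means
that $G(R)=-\int_{r>R}2W$.

Suppose that $G=O(R^{-m})$, as is true for $m=0$. The first inequality in
(\ref{two}) gives, for large $R$,
\[ -\Gamma\le\frac{R\Gamma'}{m+3}+CR^{-m-2}. \]
Hence $(-R^{m+3}\Gamma)'\le C$, and $G=O(R^{-m-2})$ by (\ref{sand}). By
induction and interior estimates, $u$ and its derivatives decay faster
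than any power.

By (\ref{sw}) the components of $w$ in an orthonormal eigenbasis of $P$
obey
\begin{equation}\label{helm}
 |(\nabla^2+\kappa_j^2)w_j|\le C|u||w|\le C|w|/r .
\end{equation}
For rapidly decreasing real $f$ vanishing near the origin there is the
Carleman inequality \cite{hor}
\[
 4\tau\kappa^2\int r^{2\tau}f^2\le
 \int r^{2\tau+2}(\nabla^2f+\kappa^2f)^2,\qquad\tau>0 .
\]
To check it, put $\xi=\ln r$ and $v=r^\tau f$. The right side is
$\int(Lv-2\tau v_\xi)^2d\xi\,d\theta$ with
$L=\partial_\xi^2+\partial_\theta^2+\tau^2+\kappa^2e^{2\xi}$, and the cross
term equals the left side. We apply it to $w_j$ times a cutoff which
vanishes for $r\le r_0$ and equals $1$ for $r\ge r_1=r_0+1$:
\[
 (4\tau\min_j\kappa_j^2-C)\int_{r>r_1}(r/r_1)^{2\tau}|w|^2\le C .
\]
The limit $\tau\to\infty$ gives $w=0$ for $r>r_1$. The solution is real
analytic on the complement of the zeros, which is connected. So $w\equiv0$
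and $u$ is a hybrid.

\medskip\emph{Unbounded $G$.} Now $F/G\to1$ by (\ref{G}). The second
inequality in (\ref{two}) gives $\liminf R\Gamma'/\Gamma\ge1$, and hence
$F(R)\ge R^{1-\epsilon}$ for large $R$.

Let also $\sigma-\one\in L^p$. As $\sigma$ is bounded we may take $p>3$.
H\"older's inequality gives $\int\chi_R|u|^3\le C(R\Gamma')^\vartheta$ with
$\vartheta=(p-3)/(p-2)<1$. Thus
$\Gamma\le R\Gamma'+C(R\Gamma')^\vartheta+C$, and for large $R$
\[ R\Gamma'\ge\Gamma-C_1\Gamma^\vartheta . \]
This says that $(\Gamma^{1-\vartheta}-C_1)/R^{1-\vartheta}$ is
nondecreasing. It is eventually positive, so $\Gamma/R$ has a limit in
$(0,\infty]$. Since $\delta$ in (\ref{sand}) is arbitrary, so have $G/R$
and $F/R$. This proves A(ii).

If $p\le4$, then $\sigma-\one\in L^4$, and for every $R_1$
\[ F(R)\le F(R_1)+\sqrt\pi\,R\,\|\sigma-\one\|^2_{L^4(r>R_1)} . \]
So $F=o(R)$, the second case is impossible, and A(i) follows.

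\medskip\emph{The total charge of two layers.} In the linear approximation
the tails of the two layers cancel in $t$ \cite{dz}. They cannot cancel at
second order. Let $N=2$ and regard $w$ as a scalar, the coordinate along a
unit vector of $\one^\perp$. Near infinity $\nabla^2w=-Vw$ with
$V\to\kappa^2$. From $1+t=e^s(1+\frac12w^2+O(w^3))$ we get
$s=-\frac12w^2+O(|t|+|w|^3)$. With $\omega=w^2+|\nabla w|^2$,
\begin{align*}
 \nabla^2(sw^2)&-\nabla\cdot\big(4sw\nabla w+\tfrac13w^3\nabla w\big)\\
 &=w^2t-2s\big(|\nabla w|^2-Vw^2\big)-w^2|\nabla w|^2+\tfrac13Vw^4\\
 &=-\tfrac23Vw^4+O\big((|t|+|w|^3)\,\omega\big).
\end{align*}
Multiply by $\eta=e^{-\delta r}$ and integrate by parts over $r>r_2$. Using
also the interior estimate $\omega(x)^2\le C\int_{|y-x|<1}w^4$, we find
\[
 \int\eta w^4\le C_2+C\int\eta\big(|t|\omega+(\delta+|w|)\omega^2\big),
 \qquad \int\eta\omega^2\le C_2+C\int\eta w^4 .
\]
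Here $C_2$ is independent of $\delta$, and $C$ is independent of $\delta$
and $r_2$. For large $r_2$ and small $\delta$ the terms with $\omega$ can
be absorbed, which leaves $\int\eta w^4\le C(C_2+\int t^2)$. Under the
assumptions of A(iii), $t\in L^2$. Letting $\delta\to0$ we obtain
$w\in L^4$ and then $s\in L^2$ near infinity. So $\sigma-\one\in L^4$, and
A(iii) follows from A(i).

\section{Rotationally symmetric vortices with arbitrary winding numbers}

Radial solutions of scalar nonlinear Helmholtz equations are controlled by
a decreasing energy \cite{mmp}. Our kinetic term is indefinite, so the
energy is neither monotone nor coercive. We shall correct it in a way
similar to the monotonicity formula of Weiss \cite{weiss}.

\medskip\emph{Shooting.} Fix $n$ and $w_0$. The radial problem is the
Volterra equation
\begin{equation}\label{volt}
 u=2n\ln r+w_0+\Big(\lambda-\frac{r^2}4\Big)\one+P\varphi,\qquad
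 \varphi(r)=\int_0^rz\ln\frac rz\;e^{u(z)}dz .
\end{equation}
It has a unique maximal solution, which depends continuously on $\lambda$.
The components of $\varphi$ are nonnegative, and
\begin{equation}\label{sphi}
 s=2\langle\one,n\rangle\ln r+\lambda-r^2/4+\langle\one,\varphi\rangle .
\end{equation}
An upper bound on $s$ therefore bounds $\varphi$. So the solution cannot
blow up while $s\le0$.

Let $\mathcal U$ be the open set of those $\lambda$ for which $s>0$
somewhere. By (\ref{sphi}) at $r=1$ it contains all $\lambda>\frac14$. It
does not contain very negative $\lambda$. Indeed, as long as
$\max_I|(P\varphi)_I|\le1+r^2/8$ we have $e^{u_I}\le Ce^\lambda$, and hence
$|P\varphi|\le Ce^\lambda r^2$. For very negative $\lambda$ the assumed
bound is never reached and all $u_I$ stay negative.

Put $\lambda_*=\inf\mathcal U$. Its solution is global and has $s\le0$. In
fact $s<0$, by $\nabla^2s\ge s$ and the strong maximum principle. We show
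that this solution is topological.

\medskip\emph{A monotone quantity.} Define
\[
 E=W-\tfrac12[u',u'],\qquad Q=\tfrac12[u,u],\qquad
 H=\langle u,e^u-\one\rangle .
\]
Convexity of $W$ gives $H\ge W$. The equation gives
\begin{equation}\label{EQ}
 rE'=[u',u']=2(W-E),\qquad Q''+Q'/r=[u',u']+H .
\end{equation}
Hence $Y=E-Q'/r-2Q/r^2$ satisfies
\begin{equation}\label{Yp}
 Y'=-\frac Hr+\frac{4Q}{r^3}\le-\frac Wr+\frac{2s^2}{r^3}.
\end{equation}
In terms of the norm $\|w\|^2=-[w,w]$ on $\one^\perp$,
\begin{equation}\label{Y}
 Y=W+\frac12\Big\|w'+\frac wr\Big\|^2+\frac{\|w\|^2}{2r^2}
   -\frac{s'^2}2-\frac{ss'}r-\frac{s^2}{r^2}.
\end{equation}
For $s\le0$ Jensen's inequality gives $W\ge e^s-1-s\ge s^2/(2+|s|)$. For
$r\ge1$ we also have $|s|\le|\lambda|+r^2/4$ by (\ref{sphi}). Let
$|\lambda-\lambda_*|\le1$ and $r\ge r_*=\sqrt{12(3+|\lambda_*|)}$. Wherever
$s\le0$ it follows that $s^2\le r^2W/3$, and therefore
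\begin{equation}\label{key}
 Y'\le-\frac W{3r},\qquad\text{and}\qquad
 Y\ge\frac23W\ \text{ if } s'=0 .
\end{equation}

Suppose that for $\lambda=\lambda_*$ both $Y<0$ and $s'<0$ at some
$r_3\ge r_*$. For nearby $\lambda$ the same holds, and $s<0$ on $(0,r_3]$.
By (\ref{key}), $s'$ cannot have a first zero after $r_3$, so $s$ stays
negative for ever. This contradicts $\lambda_*=\inf\mathcal U$.

From now on $\lambda=\lambda_*$. We have shown that $Y\ge0$ at all
$r\ge r_*$ where $s'\le0$. If there are arbitrarily large such $r$, then
$Y\ge0$ on $[r_*,\infty)$ by monotonicity. Otherwise $s$ is eventually
increasing and bounded. Then $s'\to0$ along a sequence, and (\ref{Y}) leads
to the same conclusion. Thus
\begin{equation}\label{int}
 0\le Y\le Y(r_*),\qquad\int_{r_*}^\infty W\,\frac{dr}r<\infty .
\end{equation}

\emph{Convergence to the condensate.} By (\ref{int}), $s\to0$ along a
sequence. By (\ref{key}) the values of $s$ at its critical points are
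bounded. So $s$ is bounded on $[r_*,\infty)$. Then $s'$ is bounded too:
since $(rs')'\ge-r$, a large positive slope would persist over the next
unit interval, and a large negative slope over the preceding one. Now
(\ref{Y}) and (\ref{int}) bound $W$ and $w'$, and hence $u$ and $u'$.

It follows that $E=Y+O(1/r)$ has a limit. By (\ref{EQ}) the integral
$\int^\infty(W-E)\,dr/r$ converges, so by (\ref{int}) the limit is zero.
Any limit of translates $u(r_j+\cdot)$, $r_j\to\infty$, is therefore a
bounded solution of $u''=P(e^u-\one)$ on the line with $E=0$. For it
$Q''=2W+H\ge0$. A bounded convex function on the line is constant, so
$W\equiv0$. This proves that $u\to0$.

If all $K_{IJ}\ge0$, equation (\ref{volt}) preserves the componentwise
order. Solutions with $\lambda>\tilde\lambda$ then satisfy
$u_I-\tilde u_I\ge\lambda-\tilde\lambda$ for all $r$, so at most one of
them is topological.

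\medskip\emph{The tail.} Let $u$ be any radial topological solution. Then
also $u'\to0$. We first claim that, for $\mu>0$,
\begin{equation}\label{boot}
 E\le Cr^{-\mu}\quad\Longrightarrow\quad |s|+W=O(r^{-\mu}).
\end{equation}
Indeed $0\le W\le Cr^{-\mu}+\frac12s'^2$, so (\ref{sw}) takes the form
$s''+o(1)s'-s=O(r^{-\mu})$. Comparison with large multiples of
$\pm r^{-\mu}$ gives $s=O(r^{-\mu})$. Then $s'=O(r^{-\mu})$ at some point
of each unit interval, and by the equation everywhere. This proves
(\ref{boot}).

Next, (\ref{EQ}) gives $2W=(rE)'+E$ and
\[
 \Big(rE-\frac{Q'}2-\frac Q{2r}\Big)'=W-\frac H2+\frac Q{2r^2}
 =O(|u|^3+r^{-2}).
\]
Thus $rE\le C+C\int_{r_0}^r|u|^3dr$. Since $|u|^3=o(W)$, the right side is
at most $C+\frac15\int_{r_0}^r2W\,dr$. Hence
$rE\le C+\frac14\int_{r_0}^rE\,dr$, and Gronwall's lemma gives
$E\le Cr^{-3/4}$. By (\ref{boot}), $|u|^3=O(r^{-9/8})$, which is
integrable. So $E\le C/r$, and (\ref{boot}) with $\mu=1$ completes the
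proof of B.

It is worth saying in what sense these vortices have infinite charge. Test
(\ref{toda}) with $\phi(x/R)$, where $\phi$ is smooth, compactly supported
and equal to $1$ near the origin. For every topological solution this
gives, in physical units,
$\int\phi(x/R)(\rho_I-\rho^0_I)\to-(K^{-1}n)_I$. So the smoothly cut off
electron numbers keep their usual fractional values. The linear divergence
found in \cite{dz} belongs to $F(R)$.

\section{Coulomb energy of hybrid and separate vortices}

A hybrid has $\mathcal D=0$ and $\mathcal C<\infty$, so
$\mathcal E_n(g)=O(g)$ for $n\in\Lambda$. To prove (\ref{lower}) we take
any sequence of admissible fields, labelled by $j$, with $\mathcal D\to0$
and $\mathcal C$ bounded. We show that along a subsequence the winding
vectors belong to $\Lambda$. The method is concentration-compactness
\cite{lions}.

\medskip\emph{Local bounds.} The Fourier transform of $(|x|^2+d^2)^{-1/2}$
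is $2\int e^{izd}(|\xi|^2+z^2)^{-1}dz$. As the heights are distinct,
$\int_{-T}^T|\sum_Iy_Ie^{izd_I}|^2dz\ge cT\sum_I|y_I|^2$ for $T\ge1$. The
choice $T=1+|\xi|$ gives $\mathcal C\ge c\|\sigma-\one\|^2_{H^{-1/2}}$.
Therefore
\begin{equation}\label{dual}
 \Big|\int\phi\,(\sigma_I-1)\Big|\le C\|\phi\|_{H^{1/2}} .
\end{equation}
In particular $\int_U\sigma_I\le C\ell^{1/2}$ on any disc $U$ of radius
$\ell\le1$.

Let $\eta$ be a cutoff supported in $U$ and equal to $1$ on the concentric
disc of half the radius. Put $X=\sum_I\int|D(\eta\psi_I)|^2$. The identity
$\int|Df|^2=\int|D_+f|^2+\int b|f|^2$ and (\ref{gauss}) give
$X\le C_\ell+C\int\eta^2|\sigma|^2$. On the other hand
$\nabla(\eta\sigma_I)=2|\psi_I|\nabla(\eta|\psi_I|)-\sigma_I\nabla\eta$, so
the Sobolev and diamagnetic inequalities give
\[
 \int\eta^2\sigma_I^2\le C\Big(\int|\nabla(\eta\sigma_I)|\Big)^2
 \le C\ell^{1/2}X+C_\ell .
\]
For a fixed small $\ell$ this bounds $X$. Thus $D\psi_I$ and $\sigma_I$ are
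bounded in $L^2$ on unit discs, uniformly in $j$ and in the position.

\medskip\emph{All limits are hybrids.} Translate the $j$-th field by an
arbitrary vector. In the Coulomb gauge on any fixed disc, $a_I$ and
$\psi_I$ are bounded in $H^1$. A subsequence converges in every $L^m$,
$m<\infty$. Since $D_+\psi_I\to0$ in $L^2$, the functions
$(\partial_1+i\partial_2)\psi_I$ converge in $L^2$, so $\psi_I$ converges
strongly in $H^1_{\rm loc}$. A diagonal argument gives a self-dual limit on
the whole plane which satisfies (\ref{gauss}), (\ref{dual}) and the local
bounds. By elliptic regularity the densities of all such limits have a
common Lipschitz constant.

For a limit, $\sigma-\one\in H^{-1/2}$, so its distant translates tend to
zero weakly, and by the Lipschitz bound locally uniformly. Hence the limit
is topological. Let $\eta$ be supported in $r_0<r<2R$ and equal to $1$ for
$r_0+1<r<R$, with $\int|\nabla\eta|^2\le C$. From $|\nabla^2u|\le C|u|$ we
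get $\|\eta\nabla u\|_2\le C(\|\eta u\|_2+1)$. Then (\ref{dual}) gives
\[
 c\|\eta u\|_2^2\le\int\eta^2\langle u,\sigma-\one\rangle
 \le C\|\eta^2u\|_{H^1}\le C(\|\eta u\|_2+1).
\]
So $\sigma-\one\in L^2$, and the limit is a hybrid by A(i).

\medskip\emph{Counting the zeros.} Suppose that the points
$x_j^1,\dots,x_j^M$ move infinitely far apart, and that the limit centred
at each of them has a zero at the origin. Test (\ref{dual}) with a sum of
$M$ identical narrow bumps at these points. The common Lipschitz bound
gives $cM\le C\sqrt M$. After passing to a subsequence we may therefore
take a maximal such family, possibly empty. Let $m_1,\dots,m_M$ be the
winding numbers of its hybrids. Every limit centred far from the family is
the condensate.

Hence, given $\epsilon>0$, there is an $R$ such that for large $j$
\begin{equation}\label{quiet}
 \int_{|x-y|<1}\big(|D\psi_I|^2+|\sigma-\one|\big)<\epsilon
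\end{equation}
for all $y$ outside the union $Z_j$ of the discs $|x-x_j^k|<R$. We also
take $R$ so large that the $M$ hybrids have $\sigma_I>\frac12$ for
$r\ge R-1$.

Choose a smooth $f$ with $f=0$ near $0$ and $f=1$ on $[\frac12,\infty)$.
The vorticity
\begin{align*}
 \Omega_I&=\operatorname{curl}\big(a_I+f(\sigma_I)(\nabla\arg\psi_I-a_I)\big)\\
 &=(1-f(\sigma_I))\,b_I
  +2f'(\sigma_I)\operatorname{Im}\big(\overline{D_1\psi_I}\,D_2\psi_I\big)
\end{align*}
vanishes where $\sigma_I>\frac12$ and has integral $2\pi n_I$. Take a
regular value $\sigma_*\in(\frac12,\frac34)$ of $\sigma_I$. By Stokes'
theorem the integral of $\Omega_I$ over each component of
$\{\sigma_I\le\sigma_*\}$ lies in $2\pi\mathbb Z$.

Suppose a component contains a point $y\notin Z_j$. For small $\epsilon$,
(\ref{quiet}) provides a circle around $y$, of radius between $\frac14$ and
$\frac12$, on which $\sigma_I>\frac34$. The component lies inside this
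circle. Its integral is $O(\epsilon)$ and therefore zero. Such components
meet $Z_j$ only in the annuli $R-1<|x-x_j^k|<R$, where $\Omega_I\to0$ in
$L^1$. All other components lie in $Z_j$. Consequently
\[ 2\pi n_I=\int_{Z_j}\Omega_I+o(1)=2\pi(m_1+\dots+m_M)+o(1) \]
for every $I$. So $n\in\Lambda$ for large $j$, and (\ref{lower}) is proved.

\medskip\emph{Vortices with a phase-separated core.} The long tail can be
avoided by hiding the mismatch of winding numbers inside a large hybrid.
We put one ring of electrons from each layer into its empty core. The rings
will fill the fraction
$\operatorname{tr}P=1-\sum_j\kappa_j^2<1$ of the core, so there is room to
keep them apart.

We use the variable $y=r^2/4$, with a dot for $d/dy$. For radial densities
put $M_I(y)=\int_0^y\sigma_I$. The Gauss laws are solved by
$a_I=(y-(PM)_I)\nabla\theta$. Where $\psi_I=\zeta(y)e^{v(y)/2}e^{ij\theta}$
one finds
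\begin{equation}\label{def}
 |D_+\psi_I|^2=\frac{e^v}{4y}
 \Big|2y\dot\zeta+\zeta\big(y\dot v+y-j-(PM)_I\big)\Big|^2 .
\end{equation}

For any $l,k,\mu>0$ there is a ring profile $v$ with
\begin{equation}\label{ring}
 y\dot v=l-y+k\int_0^ye^v,\qquad\int_0^\infty e^v=\mu .
\end{equation}
To see this, take a continuous function $0\le h\le\mu$ on $[0,\infty)$. Let
$e^v$ be the multiple of $y^le^{-y}\exp(k\int_1^yh(z)\,dz/z)$ whose integral
is $\mu$, and map $h$ to $\int_0^ye^v$. The last factor in $e^v$ lies
between $1$ and $y^{k\mu}$. So the map is continuous and compact in the
uniform norm, and Schauder's theorem gives a fixed point.

At the maximum of $v$ we have $ke^v-1=y\ddot v\le0$. Also
$l-y\le y\dot v\le L-y$, where $L=l+k\mu$. Integration gives
\begin{equation}\label{tails}
 ke^v\le1,\qquad ke^v\le e^{-(l-y)^2/2l}\ \ (y\le l),\qquad
 ke^v\le e^{-(y-L)^2/2y}\ \ (y\ge L).
\end{equation}
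The radial hybrid $v_0$ with winding number $m$ solves the first equation
in (\ref{ring}) with $l=m$ and $k=1$. It obeys the first two bounds in
(\ref{tails}), and $\int_0^\infty(1-e^{v_0})=m$.

Fix $n$, let $m$ be a large integer, and put
\[
 \mu=m\one-P^{-1}n,\qquad \epsilon=\frac{1-\operatorname{tr}P}{2N+2}.
\]
Divide $[\epsilon m,(1-\epsilon)m]$ into consecutive intervals
$A_1,\dots,A_N$ of lengths $(P_{II}+2\epsilon)m$, and let
$A_0=[(1-\epsilon)m,\infty)$. Choose integers $j_I$ such that
\[ l_I=j_I+\sum_{J<I}P_{IJ}\mu_J \]
is within $1$ of $\min A_I+\epsilon m$. Let $v_I$ solve (\ref{ring}) with
the parameters $l_I,P_{II},\mu_I$. Since $\mu_I=m+O(1)$, the interval
$[l_I,L_I]$ lies in $A_I$, at a distance $\epsilon m+O(1)$ from both ends.

Let $\zeta_0,\dots,\zeta_N$ be smooth cutoffs with bounded derivatives,
supported inside $A_0,\dots,A_N$ and equal to $1$ at distance at least $1$
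from the ends. The trial field is
\[
 \psi_I=z_I\zeta_Ie^{v_I/2}e^{ij_I\theta}+\zeta_0e^{v_0/2}e^{in_I\theta},
\]
where the constants $z_I>0$ are fixed by
\[
 z_I^2\int_0^\infty\zeta_I^2e^{v_I}
 =\mu_I+\int_0^\infty(1-\zeta_0^2)e^{v_0}.
\]
This field is admissible and has winding vector $n$. By (\ref{tails}) the
masses removed by the cutoffs are $O(e^{-cm})$, and so is each profile
$e^v$ where its cutoff varies. In particular $z_I=1+O(e^{-cm})$.

For $y\ge(1-\epsilon)m+1$ we have exactly
$n+PM=(m+\int_0^ye^{v_0})\one$, and (\ref{def}) vanishes. In the rest of
$A_0$ this relation holds up to $O(e^{-cm})$. In $A_I$ only $\psi_I$ is
nonzero, and
\[ j_I+(PM)_I=l_I+P_{II}\int_0^ye^{v_I}+O(e^{-cm}). \]
So (\ref{def}) and (\ref{ring}) give $\mathcal D\le Ce^{-cm}$. Finally
$\|\sigma-\one\|_\infty\le C$ and $\|\sigma-\one\|_1\le Cm$, whence
\[
 \mathcal C\le C\|\sigma-\one\|_1^{3/2}\|\sigma-\one\|_\infty^{1/2}
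 \le Cm^{3/2}.
\]
The choice $m=\lceil c^{-1}\ln(1/g)\rceil$ gives (\ref{upper}) and
completes the proof of C.

\section{Conclusions}

When the coupling matrix has one positive eigenvalue, the self-dual
solutions with finite charge in each layer are exactly the Taubes vortices
shared by all layers. For two layers an absolutely convergent total charge
already forces a topological solution to be of this kind. Separate vortices
exist for all nonnegative winding numbers. For $K_{IJ}\ge0$ the symmetric
ones with given winding numbers are labelled one-to-one by
$w_0\in\mathbb R^{N-1}$, and apart from the hybrid they have
$0<\lim F(R)/R<\infty$.

At weak Coulomb coupling the hybrid sectors are the only ones with energy
of order $g$. This justifies the energetic assumption behind the hierarchy
proposed in \cite{dz}. For $K_{II}>0$ the margin is narrow, since a $(1,0)$
vortex has the energy $g^{1+o(1)}$.

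All these statements concern the classical field theory, and we have not
proved that the hybrids condense. We have also not determined the exact
rate of divergence in (\ref{lower}), or treated the existence of slowly
decaying solutions with zeros at arbitrary points.

\end{document}
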